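\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rbr}[1]{\left( {#1} \right)}
\newcommand{\cbr}[1]{\left\{ {#1} \right\}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\EE{\mathbb{E}}

\begin{document}
\title{Explicit Salem sets by repeated rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hambrook's theorem on the Fourier decay of measures supported on sets of well approximable numbers and matrices, with the same hypotheses and the same decay rate. The measure is the law of a point that is repeatedly rounded, using a random denominator, and then slightly perturbed. At any given frequency only one rounding has to be examined, and finite differences suffice to examine it. The argument uses no Fourier series, no infinite product of densities, and no stability lemma.
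\end{abstract}

\maketitle

\section{Main Result}\label{intro}

We use $|x|$ for the maximum norm of a vector or matrix, $|x|_2$ for its Euclidean norm, and $\norm{x}$ for its distance to the integer lattice in the maximum norm. A finite set $S$ has $|S|$ elements. We write $A \lesssim B$ when $A \leq CB$ for a constant $C$. The Fourier transform of a measure is $\widehat{\mu}(\xi) = \int e^{-2\pi i \xi \cdot x} d\mu(x)$.

Fix an infinite set $Q \subseteq \ZZ$, a bounded function $\Psi: \ZZ \to [0,\infty)$ that is positive on $Q$, and a number $\theta \in \RR$. Put
\begin{gather*}
E(Q,\Psi,\theta) = \cbr{x \in \RR : \norm{qx-\theta} \leq \Psi(q) \text{ for infinitely many } q \in Q}, \\
Q(M) = \cbr{q \in Q : M/2 < |q| \leq M}, \qquad \epsilon(M) = \min_{q \in Q(M)} \Psi(q).
\end{gather*}
Our purpose is to give a simpler proof of the next two theorems, which are Theorems 1.1 and 1.2 of \cite{Hambrook}.

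\begin{thm}[Hambrook]\label{thm-1}
Let $a \geq 0$, let $h:(0,\infty) \to (0,\infty)$ be increasing, and let $\mathcal{M} \subseteq (0,\infty)$ be unbounded. If
\begin{align}\label{hyp}
|Q(M)| \epsilon(M)^a h(M) \geq M^a \quad \forall M \in \mathcal{M},
\end{align}
then some Borel probability measure $\mu$ with $\supp(\mu) \subseteq E(Q,\Psi,\theta)$ satisfies
\begin{align}\label{decay}
|\widehat{\mu}(\xi)| \lesssim |\xi|^{-a} \exp\rbr{\frac{\ln|\xi|}{\ln\ln|\xi|}} h(4|\xi|) \quad \text{whenever } |\xi| > e.
\end{align}
\end{thm}

For the higher-dimensional statement, view the points of $\RR^{mn}$ as $m \times n$ matrices. Now $Q \subseteq \ZZ^n$ is infinite, $\Psi: \ZZ^n \to [0,\infty)$ is bounded and is positive on $Q$, and $\theta \in \RR^m$. Put
\begin{gather*}
E(m,n,Q,\Psi,\theta) = \cbr{x \in \RR^{mn} : \norm{xq-\theta} \leq \Psi(q) \text{ for infinitely many } q \in Q}, \\
Q(M) = \cbr{q \in Q : M/2 < |q_j| \leq M \text{ for } 1 \leq j \leq n},
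\end{gather*}
and define $\epsilon(M)$ as before.

\begin{thm}[Hambrook]\label{thm-2}
Let $a$, $h$, $\mathcal{M}$ be as in Theorem \ref{thm-1}. If \eqref{hyp} holds, then some Borel probability measure $\mu$ on $\RR^{mn}$ with $\supp(\mu) \subseteq E(m,n,Q,\Psi,\theta)$ satisfies \eqref{decay}.
\end{thm}

In both theorems $\supp(\mu)$ is the closed support, and \eqref{hyp} entails that $Q(M)$ is non-empty for $M \in \mathcal{M}$. Theorem \ref{thm-1} is the case $m=n=1$ of Theorem \ref{thm-2}.

Sections \ref{motivation-1} and \ref{motivation-2} give background. Section \ref{remarks} describes the idea and compares it with earlier proofs. The proof itself occupies Sections \ref{notation}--\ref{fourier}, apart from a classical bound on the divisor function, which is proved in Section \ref{divisor-proof}. Section \ref{CH-proof} shows that the same proof gives a later theorem of Cai and Hambrook.

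\section{Motivation: Explicit Salem Sets}\label{motivation-1}

For $A \subseteq \RR^d$, the Fourier dimension $\dim_F A$ is the supremum of those $\beta \in [0,d]$ for which a probability measure with support in $A$ satisfies $|\widehat{\mu}(\xi)| \lesssim |\xi|^{-\beta/2}$. For Borel sets it never exceeds the Hausdorff dimension, and $A$ is a Salem set when the two agree. The first Salem sets of fractional dimension were random \cite{Salem}. Kaufman \cite{Kaufman} found explicit ones: for $\tau>1$, the set $E(\ZZ,|q|^{-\tau},0)$ is Salem of dimension $2/(1+\tau)$. Bluhm \cite{Bluhm} and Wolff \cite{Wolff} gave expositions of his argument. Theorem \ref{thm-1} extends the result to general $Q$, $\Psi$ and $\theta$, and \cite{Hambrook} derives many further Salem sets from it.

\section{Motivation: Metrical Diophantine Approximation}\label{motivation-2}

Since \cite{Hambrook}, Fourier dimensions have been computed for well approximable matrices by Cai and Hambrook \cite{CH}, under coprimality conditions by Tan and Zhou \cite{TZ}, and for exactly approximable matrices by He, Li and Wang \cite{HLW}. (The last two papers use a variant of $\dim_F$ in which the measure need only give the set full mass.) The lower bound of Cai and Hambrook \cite[Proposition 1.4.3]{CH} is the following, and it comes from our proof by a change of parameters.

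\begin{thm}[Cai and Hambrook]\label{thm-CH}
If $s>0$ and $\sum_{q \in Q \setminus \{0\}} (\Psi(q)/|q|)^s = \infty$, then
$$
\dim_F E(m,n,Q,\Psi,\theta) \geq \min\cbr{2s,mn}.
$$
\end{thm}

\section{Remarks on the Proof of Theorems \ref{thm-1} and \ref{thm-2}}\label{remarks}

The earlier proofs known to us all follow Kaufman's plan. One averages periodic bump functions over $q \in Q(M)$ to form a function $F_M$ and computes its Fourier series. One proves a stability lemma, saying that multiplication by $F_M$ changes the Fourier transform of a smooth function only slightly. This requires splitting a convolution according to the sizes of two frequencies. Finally one applies the lemma recursively, sums the errors, and shows that the products $F_{M_1} \cdots F_{M_k}$, suitably localized, converge weakly to a non-zero measure. This is the scheme of \cite{Hambrook} and \cite{CH}, and it is still the one used in \cite{TZ} and \cite{HLW}. See \cite{FHR} for a discussion of the stability lemma.

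We move mass instead of reweighting it. Take $m=n=1$, and let $R_q(x)$ be the point of $(\ZZ+\theta)/q$ nearest to $x$. Define
$$
X_k = R_{q_k}(X_{k-1}) + \delta_k U_k,
$$
where $q_k$ is uniform in $Q(M_k)$, $U_k$ has a smooth density, and $\delta_k = \epsilon(M_k)/(2M_k)$. Let $\mu$ be the law of $\lim X_k$. It is automatically a probability measure, and the triangle inequality places its support in $E(Q,\Psi,\theta)$. Three observations give the decay.

First, the steps after the $k$-th move the point by $O(1/M_{k+1})$ in total, so they can be ignored when $|\xi|^{a+1} < M_{k+1}$. Second, the perturbation $\delta_k U_k$ multiplies the Fourier transform by an explicit factor of size $O((\delta_k|\xi|)^{-a})$. Third, $R_q$ commutes with translation by $1/q$. This forces the Fourier transform of the rounded point to be small unless $\xi$ is near a multiple of $q$, and a given $\xi$ is near a non-zero multiple of few $q$. The estimate is uniform in the position of the point before its previous perturbation. Hence nothing needs to be known about the earlier steps, and the decay is proved without induction.

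Several ingredients are borrowed. Averaging over denominators at rapidly increasing scales is Kaufman's idea. The use of Wigert's divisor bound for general $Q$, and the count of the vectors $q$ that divide a matrix, are Hambrook's. Taking differences to bound an oscillatory integral is the classical summation by parts, and discarding the tail of a random series by a Lipschitz estimate is also standard. What we have not seen elsewhere is the rounding construction and the resulting one-step estimate. Although the language is probabilistic, $\mu$ is a single deterministic measure.

\section{Proof of Theorems \ref{thm-1} and \ref{thm-2}: Notation}\label{notation}

We may assume $\Psi \leq 1$, because dividing $\Psi$ by a constant $B \geq 1$ only shrinks the set, and \eqref{hyp} then holds with $B^a h$ in place of $h$.

Fix an integer $K > \max\cbr{a,mn}$ and a $C^\infty$ probability density $\phi$ on $\RR^{mn}$ that vanishes outside $[-1,1]^{mn}$. Then $|\widehat{\phi}| \leq 1$ and $|\widehat{\phi}(\xi)| \lesssim |\xi|^{-a}$. Write $\chi_\xi(x) = e^{-2\pi i \xi \cdot x}$, where $\xi \cdot x = \sum_{i,j} \xi_{ij}x_{ij}$. Implied constants never depend on the variables $k,q,x,y,\delta,\xi$.

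For $t \in \RR^m$, let $\langle t \rangle$ be the point of $[-1/2,1/2)^m$ congruent to $t$ modulo $\ZZ^m$. For non-zero $q \in \ZZ^n$, define the rounding map $R_q: \RR^{mn} \to \RR^{mn}$ by
$$
R_q(x) = x - \frac{\langle xq-\theta \rangle \, q^T}{|q|_2^2}.
$$
Directly from the definition,
\begin{gather}
R_q(x)q - \theta \in \ZZ^m, \qquad |R_q(x) - x| \leq \frac{1}{2|q|}, \label{round} \\
R_q(x+y) = R_q(x) + y \quad \text{whenever } yq \in \ZZ^m. \label{commute}
\end{gather}
Let $\Lambda_q \subseteq \ZZ^{mn}$ be the set of matrices each of whose rows is an integer multiple of $q$.

Let $\tau(N)$ be the number of positive divisors of $N$, and let $T(t) = \max_{1 \leq N \leq t} \tau(N)$. We need the following consequence of Wigert's theorem \cite[Theorem 317]{HW}. Its short proof is recalled in Section \ref{divisor-proof}.

\begin{lemma}\label{divisor}
For $t>e$, we have $T(2t) \ln t \lesssim \exp(\ln t/\ln\ln t)$.
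\end{lemma}

\section{Proof of Theorems \ref{thm-1} and \ref{thm-2}: The Key Lemma}\label{key-section}

\begin{lemma}\label{key}
Let $U$ be a random matrix with density $\phi$. For all non-zero $q \in \ZZ^n$, all $0<\delta \leq 1$, and all $x,\xi \in \RR^{mn}$,
$$
|\EE\, \chi_\xi(R_q(x+\delta U))| \lesssim \delta^{-K} (1+\dist(\xi,\Lambda_q))^{-K}.
$$
\end{lemma}

\begin{proof}
Call the expectation $I(x)$, so that
$$
I(x) = \int \chi_\xi(R_q(z)) \, \delta^{-mn} \phi((z-x)/\delta) \, dz.
$$
Then $|I| \leq 1$, and differentiating $\phi$ shows that the derivatives of $I$ of order $K$ are $O(\delta^{-K})$. So the $K$-th difference of $I$ with step $y$ is $O((|y|_2/\delta)^K)$. If $yq \in \ZZ^m$, then $I(x+y) = \chi_\xi(y)I(x)$ by \eqref{commute}, and this difference equals $(\chi_\xi(y)-1)^K I(x)$. Since $|\chi_\xi(y)-1| \geq 4\norm{\xi \cdot y}$, we get
\begin{align}\label{difference}
\norm{\xi \cdot y}^K |I(x)| \lesssim (|y|_2/\delta)^K \quad \text{whenever } yq \in \ZZ^m.
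\end{align}

Let $D = \dist(\xi,\Lambda_q)$, measured in the maximum norm. As $|I| \leq 1$, we may assume $D \geq 1$. Some row of $\xi$ is at distance $D$ from $\ZZ q$. Write this row as $tq+w$ with $t \in \RR$ and $w \cdot q = 0$. Then $D \leq \norm{t}|q|_2 + |w|_2$. Let $y$ be zero in the other rows, and in this row let it be
$$
\frac{q}{|q|_2^2} \quad \text{if } \norm{t}|q|_2 \geq D/2, \qquad\qquad \frac{w}{2|w|_2^2} \quad \text{otherwise}.
$$
In both cases $yq \in \ZZ^m$. The ratio $\norm{\xi \cdot y}/|y|_2$ equals $\norm{t}|q|_2$ in the first case and $|w|_2$ in the second, so it is at least $D/2$. Now \eqref{difference} gives $|I(x)| \lesssim (\delta D)^{-K}$.
\end{proof}

When $m=n=1$, the second paragraph of the proof amounts to taking $y=1/q$.

\section{Proof of Theorems \ref{thm-1} and \ref{thm-2}: The Measure $\mu$}\label{measure}

Let $\delta_0 = 1/2$. For $k=1,2,\ldots$, pick any $M_k \in \mathcal{M}$ with $\ln M_k \geq \delta_{k-1}^{-K}$, and set
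$$
S_k = Q(M_k), \qquad \delta_k = \frac{\epsilon(M_k)}{2nM_k}.
$$
Each $S_k$ is a finite non-empty subset of $Q$, and for all $k \geq 1$,
\begin{gather}
\ln M_k \geq \delta_{k-1}^{-K}, \qquad 0 < \delta_k \leq 1/(2M_k), \label{P1} \\
|q| > M_k/2 \quad \text{and} \quad 2n|q|\delta_k \leq \Psi(q) \quad \forall q \in S_k, \label{P2} \\
|S_k| \delta_k^a h(M_k) \gtrsim 1. \label{P3}
\end{gather}
The last of these is \eqref{hyp}. We will use nothing else about the parameters. Since $K \geq 2$ and $e^{t^2} \geq 4t$ for $t \geq 2$, \eqref{P1} gives $M_{k+1} \geq 4/\delta_k \geq 8M_k$.

Take independent random variables $U_0,U_1,\ldots$ and $q_1,q_2,\ldots$, where $U_k \in [-1,1]^{mn}$ has density $\phi$ and the vector $q_k$ is uniformly distributed on $S_k$. Define
$$
X_0 = \delta_0 U_0, \qquad X_k = R_{q_k}(X_{k-1}) + \delta_k U_k \quad \forall k \geq 1.
$$
By \eqref{round}, \eqref{P1} and \eqref{P2}, we have $|X_k - X_{k-1}| \leq 2/M_k$. So $X_k$ always converges to a limit $X$, and
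\begin{align}\label{tail}
|X-X_k| \leq 4/M_{k+1} \leq \delta_k \quad \forall k \geq 1.
\end{align}
Let $\mu$ be the law of $X$.

By \eqref{tail}, $X$ is within $2\delta_k$ of $R_{q_k}(X_{k-1})$. Therefore \eqref{round} and \eqref{P2} give
$$
\norm{Xq_k - \theta} \leq 2n|q_k|\delta_k \leq \Psi(q_k).
$$
Thus $X$ always lies in the closed set
$$
\bigcap_{k \geq 1} \bigcup_{q \in S_k} \cbr{x \in \RR^{mn} : \norm{xq-\theta} \leq \Psi(q)}.
$$
This set contains $\supp(\mu)$, and it is contained in $E(m,n,Q,\Psi,\theta)$ because $\min_{q \in S_k}|q| \to \infty$.

\section{Proof of Theorems \ref{thm-1} and \ref{thm-2}: The Fourier Decay of $\mu$}\label{fourier}

The right side of \eqref{decay} is bounded below by a positive constant for $e < |\xi| < M_1$, so assume $|\xi| \geq M_1$. Let $k \geq 1$ be the index with
$$
M_k \leq |\xi|^{a+1} < M_{k+1}.
$$
By \eqref{tail},
\begin{align}\label{truncate}
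|\widehat{\mu}(\xi) - \EE\,\chi_\xi(X_k)| \lesssim |\xi|/M_{k+1} \leq |\xi|^{-a}.
\end{align}
As $U_k$, $q_k$ and $X_{k-1}$ are independent,
$$
\EE\,\chi_\xi(X_k) = \frac{\widehat{\phi}(\delta_k\xi)}{|S_k|} \sum_{q \in S_k} \EE\,\chi_\xi(R_q(X_{k-1})).
$$
Now $X_{k-1} = Y + \delta_{k-1}U_{k-1}$ with $Y$ independent of $U_{k-1}$. Condition on $Y$ and apply Lemma \ref{key}, noting that $\delta_{k-1}^{-K} \leq \ln M_k \leq (a+1)\ln|\xi|$. With $\ell_q$ denoting a point of $\Lambda_q$ nearest to $\xi$, we obtain
\begin{align}\label{average}
|\EE\,\chi_\xi(X_k)| \lesssim \ln|\xi| \cdot \frac{|\widehat{\phi}(\delta_k\xi)|}{|S_k|} \sum_{q \in S_k} (1+|\xi-\ell_q|)^{-K}.
\end{align}

The terms with $\ell_q = 0$ contribute at most $|\xi|^{-K}\ln|\xi| \lesssim |\xi|^{-a}$ to the right side.

Suppose there are terms with $\ell_q \neq 0$. Since $0 \in \Lambda_q$, we have $|\xi - \ell_q| \leq |\xi|$, so each such term satisfies
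$$
M_k/2 < |q| \leq |\ell_q| \leq 2|\xi|.
$$
In particular $h(M_k) \leq h(4|\xi|)$, and \eqref{P3} yields
$$
\frac{|\widehat{\phi}(\delta_k\xi)|}{|S_k|} \lesssim \frac{|\xi|^{-a}}{|S_k|\delta_k^a} \lesssim |\xi|^{-a}h(4|\xi|).
$$
A non-zero $\ell \in \ZZ^{mn}$ belongs to $\Lambda_q$ for at most $2\tau(|\ell|)$ vectors $q$. Indeed, fix a row of $\ell$ containing an entry $\pm|\ell|$. It must equal $pq$ for an integer $p$ dividing $|\ell|$, and $p$ determines $q$. Since $K>mn$, it follows that
$$
\sum_{\substack{q \in S_k \\ \ell_q \neq 0}} (1+|\xi-\ell_q|)^{-K} \leq 2T(2|\xi|) \sum_{\ell \in \ZZ^{mn}} (1+|\xi-\ell|)^{-K} \lesssim T(2|\xi|).
$$

Inserting these bounds into \eqref{average} and using \eqref{truncate}, we find
$$
|\widehat{\mu}(\xi)| \lesssim |\xi|^{-a} + |\xi|^{-a} \, T(2|\xi|) \ln|\xi| \; h(4|\xi|).
$$
Because $h(4|\xi|) \geq h(1) > 0$, Lemma \ref{divisor} now gives \eqref{decay}. Theorems \ref{thm-1} and \ref{thm-2} are proved. \qed

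\section{Proof of Lemma \ref{divisor}}\label{divisor-proof}

This is the textbook argument (cf. \cite[Chapter XVIII]{HW}). Let $0<s \leq 1$. If $N = \prod p^b$ is the prime factorization of $N$, then $\tau(N)N^{-s} = \prod (b+1)p^{-bs}$. A factor with $p \geq 2^{1/s}$ is at most $(b+1)2^{-b} \leq 1$. There are at most $2^{1/s}$ other factors, and each is at most $2/s$ because $p^{bs} \geq 1+bs/2 \geq (b+1)s/2$. Hence
$$
T(2t) \leq (2/s)^{2^{1/s}} (2t)^s.
$$
For large $t$, take $1/s = \frac{4}{3}\ln\ln t$. Then $2^{1/s} = (\ln t)^{\gamma}$ with $\gamma = \frac{4}{3}\ln 2 < 1$, so
$$
\ln(T(2t)\ln t) \leq \rbr{\frac{3}{4}+o(1)} \frac{\ln t}{\ln\ln t}.
$$
This proves the lemma for large $t$. For bounded $t>e$, the left side of the asserted inequality is bounded and the right side is at least $1$. \qed

\section{Proof of Theorem \ref{thm-CH}}\label{CH-proof}

Again we may assume $\Psi \leq 1$. Fix $0<a<s$. As in \cite{CH}, sort the denominators by the size of $\Psi(q)/|q|$:
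$$
B_j = \cbr{q \in Q \setminus \{0\} : 2^{-j-1} < \Psi(q)/|q| \leq 2^{-j}} \quad \forall j \geq 0.
$$
These sets are finite and partition $Q \setminus \{0\}$. Since $\sum_j |B_j|2^{-js} = \infty$, there are infinitely many $j$ with $|B_j| \geq 2^{ja}$.

Let $\delta_0 = 1/2$. Given $\delta_{k-1}$, put $M_k = \exp(\delta_{k-1}^{-K})$, and take one of these $j$ so large that $2^j \geq M_k$ and $B_j$ contains none of the finitely many $q$ with $|q| \leq M_k/2$. Set $S_k = B_j$ and $\delta_k = 2^{-j}/(4n)$. Then \eqref{P1}--\eqref{P3} hold with $h=1$. So Sections \ref{measure} and \ref{fourier} produce a probability measure with support in $E(m,n,Q,\Psi,\theta)$ that satisfies \eqref{decay} with $h=1$. Letting $a \to s$ finishes the proof. \qed

\section{Questions for Further Study}

Can rounding be used when the numerators are also restricted, as in \cite{TZ}? Rounding to the nearest reduced fraction with denominator $q$ does not satisfy \eqref{commute}, so Lemma \ref{key} would need a replacement.

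\end{document}
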